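# A short proof of the Liouville theorem for weighted potential systems, without the Dini condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Long and Zou proved a Liouville theorem for subcritical potential systems of Hénon–Lane–Emden type with general kernels, coefficients and nonlinearities. We give a short elementary proof that works only along rays through the origin. One inequality for a pair of intervals replaces the virial identity and the directionally averaged pressure estimate. The proof shows that the Dini hypothesis of their theorem is unnecessary. It also gives their theorem on Green kernels.

## 1. The theorem

Let $n\ge1$ and $0<\lambda<n$. We make three assumptions.

**(H1)** $K(x,y)=k(|x-y|)$, where $k\in C^1(0,\infty)$ and, for positive constants $c_K,C_K,\Lambda$,
$$c_Kr^{-\lambda}\le k(r)\le C_Kr^{-\lambda},\qquad 0\le -rk'(r)/k(r)\le\Lambda .$$

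**(H2)** The coefficients $a,b$ are positive and continuous on $\mathbb R^n\setminus\{0\}$. For some real $A,B$,
$$a(rx)\ge r^Aa(x),\qquad b(rx)\ge r^Bb(x)\qquad(x\neq0,\ r\ge1).$$

**(H3)** The functions $F,G$ are continuous on $[0,\infty)$, vanish at $0$, and are positive and locally Lipschitz on $(0,\infty)$. There are $p_0,q_0,\mu_F,\mu_G>0$ with $p_0q_0>1$ such that, for almost every $z>0$,
$$\frac{zF'(z)}{F(z)}\ge q_0,\quad \frac{zG'(z)}{G(z)}\ge p_0,\quad \int_0^zF\ge\mu_FzF(z),\quad \int_0^zG\ge\mu_GzG(z).$$

Put $\kappa_F=(n+B)\mu_F$ and $\kappa_G=(n+A)\mu_G$.

**Theorem 1.** *Assume (H1)–(H3) and $\kappa_F+\kappa_G>\Lambda$. Then there are no positive continuous functions $u,v$ on $\mathbb R^n\setminus\{0\}$ such that*
$$u(x)=\int K(x,y)\,a(y)G(v(y))\,dy,\qquad v(x)=\int K(x,y)\,b(y)F(u(y))\,dy\qquad(x\ne0)$$
*and*
$$\int_{B_1}\big(bF(u)u+aG(v)v\big)<\infty .$$

This is Theorem 1.1 of Hu, Long and Zou [HLZ], with $\lambda=n-\sigma$ and with one hypothesis deleted. They also require a uniform Dini modulus for $\log a(R\,\cdot)$ and $\log b(R\,\cdot)$ on the unit annulus, for large $R$. Their distributional condition $\operatorname{div}(xa)\ge(n+A)a$ says that $|x|^{-A}a$ has a nonnegative radial derivative, which for continuous $a$ is the inequality in (H2).

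### Previous results

For the Newton kernel, $a=b=1$ and pure powers, Theorem 1 is the integral form of the Lane–Emden conjecture. The conjecture was proved for radial solutions by Mitidieri [Mi], for $n=3$ by Serrin–Zou [SZ] and Poláčik–Quittner–Souplet [PQS], and for $n=4$ by Souplet [So].

The preprint [O] of OpenAI treats all dimensions and power weights. Its method was extended to Riesz kernels by Mei–Wei [MW], Li–Lu–Zhang [LLZ] and Le [Le]. These four papers concern pure powers. To my knowledge, the only proof in the generality of (H1)–(H3) is [HLZ, §§3–7], under the Dini hypothesis.

All these proofs follow the scheme of [O]. A localized virial identity is combined with a separate pressure estimate, obtained from superlevel intervals of the sources on parallel lines. In [HLZ], long intervals are discarded after averaging the direction of the lines over spherical caps. This makes it necessary to compare the coefficients along non-radial lines, and to construct a cutoff adapted to the Dini modulus.

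### What is new

1. We use intervals on rays only, and give each interval its own cutoff. One inequality (Lemma 5) then does the work of both the virial identity and the pressure estimate.
2. No interval is discarded. Long intervals leave an explicit remainder, which is absorbed because $\frac{p_0}{p_0+1}+\frac{q_0}{q_0+1}>1$. This removes the averaging over directions, the estimates for discarded layers, the adapted cutoff and the Dini condition.
3. The energy in $B_R$ is bounded directly by a product of two masses that tends to zero. No normalized family of solutions is needed.

The interaction measure, the use of superlevel intervals and their midpoints, and the separation of close and far pairs come from [O]. Giving an interval a velocity determined by its midpoint is the idea of continuous Steiner symmetrization [Br, CHVY]. Lemma 3 condenses the usual mass argument, and Lemma 4 is an $L^1$ variant of an absorption argument in [HLZ, §3]. The iteration we use is that of Giaquinta–Giusti [GG]. No result from these papers is assumed.

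From now on $(u,v)$ is a pair as in Theorem 1, and we seek a contradiction.

## 2. Preliminaries

Write $x=e^s\omega$ and $y=e^t\omega'$ with $\omega,\omega'\in\mathbb S^{n-1}$. Let $d\omega$ be surface measure, or counting measure if $n=1$. We usually suppress the directions and write $K(s,t)$, $u(s)$ and so on.

For $n\ge2$ we ignore the null set $\omega=\omega'$. For $n=1$ we keep it. In that case $\lambda<1$, so the singularity of $K$ at $s=t$ is integrable and $(s-t)K\to0$ there.

Intervals are bounded and open. The interval $I=(s_-,s_+)$ lies on the ray $\omega$ and $J=(t_-,t_+)$ lies on the ray $\omega'$. Their midpoints are $\bar s$ and $\bar t$. Put
$$[\phi]_I=\phi(s_-)-\phi(s_+),\qquad U_I(t)=\int_IK(s,t)\,ds,\qquad U_J(s)=\int_JK(s,t)\,dt ,$$
and write $\|h\|=\min\{1,|h|\}$. Note that $[\phi]_I$ is the *drop* of $\phi$ across $I$.

The next lemma lists everything we use about the kernel.

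**Lemma 2.** *The kernel $K(x,y)$ is symmetric and $C^1$ off the diagonal, and it satisfies:*

- **(K1)** $c|x-y|^{-\lambda}\le K\le C|x-y|^{-\lambda}$;
- **(K2)** $-\Lambda K\le(\partial_s+\partial_t)K\le CK$;
- **(K3)** $\|s-t\|\,(|\partial_sK|+|\partial_tK|)\le CK$;
- **(K4)** $\operatorname{sgn}(\bar s-\bar t)\,[U_I]_J\le C\iint_{I\times J}K$ *whenever* $|I|\le|J|\le1$.

*Proof.* We have
$$|x-y|=e^{(s+t)/2}\big(2\cosh(t-s)-2\omega\cdot\omega'\big)^{1/2}\ \ge\ \tfrac12\max\{|x|,|y|\}\,\|s-t\|. \tag{1}$$
Together with (H1), this gives (K1)–(K3).

For (K4), replace $s+t$ by $s_-+t_-$ in the formula for $|x-y|$. This turns $K$ into a nonincreasing function $\tilde K$ of $|t-s|$, and $e^{-\Lambda|J|}\tilde K\le K\le\tilde K$ on $\bar I\times\bar J$. The function $W(t)=\int_I\tilde K\,ds$ is a nonincreasing function of $|t-\bar s|$.

Assume $\bar s\ne\bar t$. Let $t_1$ be the endpoint of $J$ farther from $\bar s$, and let $t_2$ be the other endpoint. Then $W(t_1)=\min_{\bar J}W$, and the left side of (K4) equals
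$$U_I(t_1)-U_I(t_2)\le\big(1-e^{-\Lambda|J|}\big)W(t_1)\le\Lambda\int_JW\le\Lambda e^{\Lambda}\iint_{I\times J}K.\qquad\square$$

Comparing (K1) and (K2) under large dilations gives $\Lambda\ge\lambda$.

By (H3), $F$ is an increasing bijection of $[0,\infty)$ whose inverse is locally Lipschitz on $(0,\infty)$, and
$$F(\theta z)\le\theta^{q_0}F(z),\qquad F^{-1}(\theta z)\ge\theta^{1/q_0}F^{-1}(z)\qquad(0\le\theta\le1). \tag{2}$$
Hence $\mu_F\le1/(q_0+1)$. The same statements hold for $G$, so
$$\mu_F+\mu_G\le\frac1{q_0+1}+\frac1{p_0+1}<1. \tag{3}$$

Define
$$m_u(R)=\int\frac{aG(v)\,dy}{\max\{R,|y|\}^{\lambda}},\qquad m_v(R)=\int\frac{bF(u)\,dx}{\max\{R,|x|\}^{\lambda}},\qquad M(R)=R^\lambda m_u(R)\,m_v(R).$$

**Lemma 3.** *We have $M(R)\to0$ as $R\to\infty$. Moreover $n+A>0$ and $n+B>0$.*

*Proof.* By (K1), $u\ge c\,m_u(R)$ on $B_R\setminus\{0\}$. So $m_u$ is finite, and it tends to $0$ by dominated convergence. Also $m_u\ge cR^{-\lambda}$ for $R\ge1$.

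The primitive $P(z)=\int_0^zF$ satisfies $zP'/P\le1/\mu_F$. Hence $zF(z)\ge P(z)\ge P(1)z^{1/\mu_F}$ for $z\le1$. For large $R$ we have $b\ge cR^B$ on $B_R\setminus B_{R/2}$, and therefore
$$M\ge m_u\int_{B_R}bF(u)\ge cR^{n+B}m_u^{1/\mu_F}.$$
Thus $M^{\mu_F}\ge cR^{\kappa_F}m_u$, and likewise $M^{\mu_G}\ge cR^{\kappa_G}m_v$. Multiplying these gives
$$M^{\mu_F+\mu_G-1}\ge cR^{\kappa_F+\kappa_G-\lambda}\to\infty .$$
By (3), $M\to0$. Then $R^{\kappa_F-\lambda}\le CM^{\mu_F}\to0$, so $\kappa_F<\lambda$ and $\kappa_G>\Lambda-\lambda\ge0$. Likewise $\kappa_F>0$. $\square$

Put $\beta=e^{ns}b$. Then $\beta(s+h)\ge e^{(n+B)h}\beta(s)$ for $h\ge0$, so $\beta$ increases with $s$. The densities of the sources in the new coordinates, and their interaction measure, are
$$f=\beta F(u),\qquad g=e^{nt}aG(v),\qquad d\pi=K(s,t)f(s)g(t)\,ds\,d\omega\,dt\,d\omega'.$$
The marginals of $\pi$ have densities $fu$ and $gv$. By the local energy hypothesis and continuity,
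$$E(\rho):=\pi\{\min(s,t)<\rho\}$$
is finite for every $\rho$, and $E(\rho)\to0$ as $\rho\to-\infty$. We shall prove that
$$E(\log R)\le CM(R)\qquad\text{for all }R>0. \tag{4}$$
Since $E$ is positive and nondecreasing, this contradicts Lemma 3.

The next lemma is qualitative. It serves only to make a sum over endpoints converge.

**Lemma 4.** *For every $T>0$,*
$$\int_{\mathbb S^{n-1}}\int_0^\infty\#\{s\in(-T,T):f(s,\omega)=\xi\}\,d\xi\,d\omega<\infty ,$$
*and the same holds for $g$.*

*Proof.* In this proof constants may depend on $T$ and on the solution. For $0<h<1$ and $T\le r\le T+1$, put $D\phi(s)=\phi(s+h)-\phi(s)$ and
$$\Phi(r)=\iint_{|s|<r}(|Df|+|Dg|)\,ds\,d\omega .$$

In the formula $u=\iint Kg\,dt\,d\omega'$, split $K=\chi K+(1-\chi)K$, where $\chi=(1-|s-t|/\varepsilon)_+$ and $0<\varepsilon<1$. By (K3), $|\partial_s((1-\chi)K)|\le CK/\varepsilon$. In the part of $u(s+h)$ containing $\chi K$, substitute $t+h$ for $t$ and use (K2). For $|s|\le T+1$ this gives
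$$|Du(s)|\le C\iint_{|t-s|<\varepsilon}K\,|Dg|\,dt\,d\omega'+Ch/\varepsilon .$$

On this range $|Df|\le C(|Du|+D\beta)$, and the integral of $D\beta$ is at most $Ch$. Since $|z|^{-\lambda}$ is locally integrable in $\mathbb R^n$, the integral $\iint_{|s-t|<\varepsilon}K\,ds\,d\omega$ tends to $0$ with $\varepsilon$, uniformly in $\omega'$ and $|t|\le T+1$. The same estimates hold for $v$ and $g$. So there is $\varepsilon_0\le\frac12$, independent of $h$, such that
$$\Phi(r)\le\tfrac14\Phi(r+\varepsilon)+Ch/\varepsilon\qquad(\varepsilon\le\varepsilon_0,\ \ r+\varepsilon\le T+1).$$
Iterating with $\varepsilon=2^{-j}\varepsilon_0$, $j\ge0$, gives $\Phi(T)\le Ch$.

The variation of the continuous function $f(\cdot,\omega)$ on $[-T,T]$ is at most $\liminf_{h\to0}h^{-1}\int_{-T}^T|Df|\,ds$. By Fatou's lemma it is integrable in $\omega$. Finally, Banach's indicatrix theorem [Na, Ch. VIII] says that the variation of a continuous function $\phi$ on a compact interval equals $\int\#\{\phi=\xi\}\,d\xi$. $\square$

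## 3. An inequality for two intervals

Let $\rho\in\mathbb R$, $0<2\delta\le\varepsilon\le1$ and $T>|\rho|+3$. From now on, constants do not depend on these four parameters, or on the intervals and rays.

Choose a smooth nonincreasing $\eta$ with $\eta=1$ on $(-\infty,\rho+\varepsilon]$, $\eta=0$ on $[\rho+2\varepsilon,\infty)$, $|\eta'|\le C/\varepsilon$ and $|\eta''|\le C/\varepsilon^2$. Put
$$w(s)=-\eta'(s+\delta)\ge0,\qquad \zeta(s)=\min\{1,(-T-s)_+\}.$$
The function $\zeta$ will cut off the origin. All errors caused by $\eta$ are measured by the single weight
$$\mathcal R(s,t)=\frac1\varepsilon\Big(\delta+\frac{\|s-t\|}{\delta}\Big)\mathbf 1_Z,\qquad Z=\{\min(s,t)<\rho+3\varepsilon,\ \ \max(s,t)>\rho\}.$$
If $|s'-s|\le\delta$ and $|t'-t|\le\delta$, then
$$|\eta(s')-\eta(s)|+|\eta(s')-\eta(t')|+|w(s)-w(t)|\le C\mathcal R(s,t). \tag{5}$$
Indeed, the left side vanishes off $Z$, and on $Z$ we use the bounds on $\eta'$ and $\eta''$.

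Give each interval $I$ its own cutoff:
$$\ell_I=\min\{\delta,|I|/2\},\qquad \eta_I(s)=\eta\big(\min\{s+\ell_I,\ s_+-\ell_I\}\big)\quad(s\in\bar I).$$
Its endpoint values are $\eta(s_-+\ell_I)$ and $\eta(s_+-\ell_I)$. If $|I|\le2\delta$, it is the constant $\eta(\bar s)$. Let $I^*=\{s:[s,s+2\delta]\subset I\}$, which is empty if $|I|\le2\delta$. Then
$$\eta(s+\delta)\le\eta_I(s)\le\eta(s-\delta),\qquad -\eta_I'=w\,\mathbf 1_{I^*}\ \text{ a.e.} \tag{6}$$

**Lemma 5.** *For all intervals $I$ and $J$,*
$$[\eta_IU_J]_I+[\eta_JU_I]_J\le\iint_{I\times J}\big(\Lambda\eta(s)+C\mathcal R\big)K+\iint_{I^*\times J^*}w(s)K, \tag{7}$$
$$\big|[\zeta U_J]_I+[\zeta U_I]_J\big|\le C\iint_{I\times J}\mathbf 1_{\{\min(s,t)<-T\}}K. \tag{8}$$

*Proof.* Slice the rectangle $I\times J$ by the lines $t=s+h$. Put
$$\Sigma=I\cap(J-h)=(\sigma_-,\sigma_+),\qquad\phi(s)=K(s,s+h).$$
We consider only those $h$ for which $\Sigma\ne\emptyset$, and we ignore finitely many values, including $h=0$.

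The line enters the rectangle through the side $s=s_-$ or $t=t_-$, and leaves through $s=s_+$ or $t=t_+$. The parameter $h$ runs along each side with unit speed. Hence, for any functions $X$ on $\bar I$ and $Y$ on $\bar J$,
$$[XU_J]_I+[YU_I]_J=\int q(h)\,dh,\qquad q(h)=c_{\rm in}\,\phi(\sigma_-)-c_{\rm out}\,\phi(\sigma_+). \tag{9}$$
Here $c_{\rm in}$ is $X(s_-)$ or $Y(t_-)$, and $c_{\rm out}$ is $X(s_+)$ or $Y(t_+)$, according to the side crossed. By (K2), $-\phi'\le\Lambda\phi$ and $|\phi'|\le C\phi$.

**Proof of (8).** By the same slicing, the expression in (8) equals
$$\int[\zeta\phi]_\Sigma\,dh+\int_I\big[(\zeta(\cdot)-\zeta(s))K(s,\cdot)\big]_J\,ds .$$
By (K2) and (K3), both $|(\zeta\phi)'|$ and $|\partial_t((\zeta(t)-\zeta(s))K)|$ are at most $CK$. Both vanish where $\min(s,t)>-T$. This gives (8).

**Proof of (7).** By (5), exchanging the roles of $I$ and $J$ changes only the constant. So we may assume $|I|\le|J|$. Again by (5), it suffices to prove (7) with $\eta(s-\delta)$ in place of $\eta(s)$.

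*Case 1: $|J|\le2\delta$.* The left side of (7) is
$$\eta(\bar s)\big([U_J]_I+[U_I]_J\big)+\big(\eta(\bar t)-\eta(\bar s)\big)[U_I]_J .$$
By (9) with $X=Y=1$, the first term is at most $\Lambda\eta(\bar s)\iint K\le\Lambda\iint\eta(s-\delta)K$.

The factor $\eta(\bar t)-\eta(\bar s)$ is zero or has the sign of $\bar s-\bar t$. By (5), its modulus is at most $C\mathcal R$ at every point of $I\times J$. So (K4) bounds the second term by $C\iint\mathcal RK$.

*Case 2: $|J|>2\delta$.* Use (9) with $X=\eta_I$ and $Y=\eta_J$. By (6), applied to the interval $\Sigma$,
$$[\eta_\Sigma\phi]_\Sigma\le\Theta(h):=\Lambda\int_\Sigma\eta(s-\delta)\phi\,ds+\int_{\Sigma^*}w\phi\,ds .$$
Since $\Sigma^*=I^*\cap(J^*-h)$, the integral $\int\Theta\,dh$ gives exactly the two main terms of (7). It remains to show that $\int(q-\Theta)\,dh\le C\iint\mathcal RK$.

If $\Sigma=I$, then $q=[\eta_\Sigma\phi]_\Sigma\le\Theta$. Otherwise, since $|I|\le|J|$, exactly one end $(s_0,t_0)$ of the slice lies on a side $t=t_\pm$, and
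$$q=\begin{cases}\eta(\sigma_-+\delta+h)\,\phi(\sigma_-)-\eta(\sigma_+-\ell_I)\,\phi(\sigma_+)&\text{if }t_0=t_-,\\[2pt] \eta(\sigma_-+\ell_I)\,\phi(\sigma_-)-\eta(\sigma_+-\delta+h)\,\phi(\sigma_+)&\text{if }t_0=t_+.\end{cases} \tag{10}$$
If we delete $h$ from the argument of $\eta$, the expression becomes at most $[\eta_\Sigma\phi]_\Sigma$. This is because $\delta\ge\ell_I\ge\ell_\Sigma$ and $\eta$ is nonincreasing. Hence
$$q-\Theta\le e(h):=|\eta(t_0\mp\delta)-\eta(s_0\mp\delta)|\,K(s_0,t_0)\qquad(t_0=t_\pm).$$
The first factor of $e(h)$ is at most $C\|h\|/\varepsilon$. If it is nonzero, every $(s,t)$ within $\delta$ of $(s_0,t_0)$ in both coordinates lies in $Z$. So this factor is at most $C\delta\,\mathcal R(s,t)$ at each such point with $|s-t|\ge|h|/2$. There are three possibilities.

(i) *$|\Sigma|\ge\delta$.* By (K2), $K$ is comparable to $K(s_0,t_0)$ on the part of the slice where $|s-s_0|<\delta$. Averaging over this part gives $e(h)\le C\int_\Sigma\mathcal R(s,s+h)\phi(s)\,ds$. These $h$ therefore contribute at most $C\iint\mathcal RK$.

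(ii) *$|h|\ge\delta/2$.* For $t\in J$ with $|t-t_0|<\delta/4$, we have $|s_0-t|\ge|h|/2$, and $K(s_0,t)$ is comparable to $K(s_0,t_0)$ by (K3). Averaging gives $e(h)\le C\int_J(\mathcal RK)(s_0,t)\,dt$. As $h$ varies, $s_0=t_\pm-h$ covers $I$ at most twice. These $h$ also contribute at most $C\iint\mathcal RK$.

(iii) *$|\Sigma|<\delta$ and $|h|<\delta/2$.* Let $z_1,z_2$ be the first and second arguments of $\eta$ in (10). Since $\ell_I\ge\ell_\Sigma=|\Sigma|/2$,
$$z_1-z_2\ge\delta+\ell_I-|\Sigma|-|h|>0 .$$
Also $z_1\ge\sigma_->s-\delta$ for $s\in\Sigma$. Hence $q\le\eta(z_1)[\phi]_\Sigma\le\Lambda\eta(z_1)\int_\Sigma\phi\le\Theta$. $\square$

## 4. Proof of Theorem 1

For $\omega\in\mathbb S^{n-1}$ and $\xi>0$, decompose the open set $\{s:f(s,\omega)>\xi\}$ into its component intervals. To keep them bounded, first remove the odd multiples of $2T$.

Write $\int\cdots\,dI$ for the operation of summing over these intervals and then integrating with respect to $d\xi\,d\omega$. The sums are measurable, because the endpoints of the component containing a given rational number are semicontinuous in $(\omega,\xi)$. Define $\int\cdots\,dJ$ in the same way from $g$. The layer-cake formula gives
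$$\int\!\!\int_I\psi\,ds\,dI=\iint\psi f\,ds\,d\omega\quad(\psi\ge0),\qquad u=\int U_J\,dJ,\qquad v=\int U_I\,dI .$$

Put
$$f_*(s)=\min_{[s,s+2\delta]}f,\qquad g_*(t)=\min_{[t,t+2\delta]}g ,$$
and define $\pi_*\le\pi$ by using $f_*,g_*$ in place of $f,g$. A point $s$ can lie in some $I^*$ at level $\xi$ only if $\xi<f_*(s)$. On the support of $w$ the converse also holds.

Let $X_I=\eta_I-\zeta$. By (6), $X_I\ge\eta(\cdot+\delta)-\zeta\ge0$, and $X_I$ vanishes outside $[-T-1,T]$. By Lemma 4 and the local boundedness of $u$,
$$\int\big((X_Iu)(s_-)+(X_Iu)(s_+)\big)\,dI<\infty . \tag{11}$$
The same holds for $X_Jv$, where $X_J=\eta_J-\zeta$. So the quantity
$$S=\int[X_Iu]_I\,dI+\int[X_Jv]_J\,dJ$$
is well defined. We estimate it from both sides.

**Step 1: upper bound.** Integrate Lemma 5 with respect to $dI\,dJ$. Fubini's theorem applies by (11), and gives
$$S\le\int\big(\Lambda\eta(s)+C\mathcal R\big)\,d\pi+\int w(s)\,d\pi_*+CE(-T). \tag{12}$$

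**Step 2: lower bound.** Let $\tau(s,\xi)=F^{-1}(\xi/\beta(s))$. This function is continuous and decreasing in $s$.

Let $I$ be an interval at level $\xi$. Then $\tau<u$ on $I$. At each endpoint either $X_I=0$, or $f=\xi$ and hence $u=\tau$. Integrating by parts and using (6),
$$[X_Iu]_I=[X_I\tau]_I\ge\int_I\big(\eta(s+\delta)-\zeta\big)(-\partial_s\tau)\,ds+\int_{I^*}w\tau\,ds-\int_I|\zeta'|\,u\,ds. \tag{13}$$
Here $\partial_s\tau$ is the almost-everywhere derivative. We have dropped the singular part of the nonnegative measure $-d\tau$.

For the first term, (H2) gives $\tau(s+h,\xi)\le\tau(s,e^{-(n+B)h}\xi)$ for $h>0$. Thus $-\partial_s\tau\ge(n+B)\,\xi\,\partial_\xi\tau$ almost everywhere. The substitution $z=\tau(s,\xi)$ and the inequality $n+B>0$ give, for almost every $s$,
$$\int_0^{f(s)}(-\partial_s\tau)\,d\xi\ge(n+B)\,\beta\int_0^{u}F(z)\,dz\ge\kappa_F\,fu. \tag{14}$$

For the second term, choose $h\in[0,2\delta]$ with $f_*(s)=f(s+h)$. By the monotonicity of $\tau$ and by (K2),
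$$\tau(s,f_*(s))\ge u(s+h)=\iint K(s+h,t+h)\,g(t+h)\,dt\,d\omega'\ge e^{-2\Lambda\delta}\iint K(s,t)\,g_*(t)\,dt\,d\omega'.$$
By the second inequality in (2), it follows that
$$\int_0^{f_*(s)}\tau\,d\xi\ge\nu_F\,f_*(s)\iint Kg_*\,dt\,d\omega',\qquad \nu_F=\frac{q_0}{q_0+1}\,e^{-2\Lambda\delta}. \tag{15}$$

Integrating (13) and inserting (14) and (15), we obtain
$$\int[X_Iu]_I\,dI\ge\kappa_F\int\eta(s+\delta)\,d\pi+\nu_F\int w(s)\,d\pi_*-CE(-T).$$
The same bound holds for $\int[X_Jv]_J\,dJ$, with $t$, $\kappa_G$ and $\nu_G=\frac{p_0}{p_0+1}e^{-2\Lambda\delta}$ in place of $s$, $\kappa_F$ and $\nu_F$.

By (3), there is $\delta_0=\delta_0(p_0,q_0,\Lambda)>0$ such that $\nu_F+\nu_G\ge1$ for $\delta\le\delta_0$. For such $\delta$, adding the two bounds and using (5) gives
$$S\ge\int\big((\kappa_F+\kappa_G)\eta(s)-C\mathcal R\big)\,d\pi+\int w(s)\,d\pi_*-CE(-T). \tag{16}$$

**Step 3: the energy bound.** Compare (12) and (16). All the integrals are finite, and the terms containing $\pi_*$ cancel. Letting $T\to\infty$ gives
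$$(\kappa_F+\kappa_G-\Lambda)\int\eta(s)\,d\pi\le C\int\mathcal R\,d\pi .$$
By (5), $\mathbf 1_{\{\min(s,t)<\rho\}}\le\max\{\eta(s),\eta(t)\}\le\eta(s)+C\mathcal R$. Since $\kappa_F+\kappa_G>\Lambda$, we conclude that
$$E(\rho)\le C\int\mathcal R\,d\pi .$$

Now let $\log R\le\rho$ and $\rho+3\varepsilon\le\log R+3$. Where $|s-t|\le\delta^2$, we have $\mathcal R\le(2\delta/\varepsilon)\mathbf 1_Z$. On the rest of $Z$ we have $\mathcal R\le\delta^{-2}$, $\max\{|x|,|y|\}\ge R$ and $\min\{|x|,|y|\}\le e^3R$. There (1) and (K1) give
$$K\le\frac{C\delta^{-2\lambda}}{\max\{|x|,|y|\}^{\lambda}}\le\frac{C\delta^{-2\lambda}R^\lambda}{\max\{R,|x|\}^{\lambda}\,\max\{R,|y|\}^{\lambda}} .$$
Hence
$$E(\rho)\le C_1\frac\delta\varepsilon\,E(\rho+3\varepsilon)+C\delta^{-2-2\lambda}M(R).$$

Fix $0<\theta\le\min\{\delta_0,\frac12\}$ with $C_1\theta\le2^{-3-2\lambda}$. Apply the last inequality with $\varepsilon_j=2^{-j-1}$, $\delta_j=\theta\varepsilon_j$, $\rho_0=\log R$ and $\rho_{j+1}=\rho_j+3\varepsilon_j$. After $m$ steps,
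$$E(\log R)\le2^{-(3+2\lambda)m}E(\log R+3)+CM(R)\sum_{j<m}2^{-j}.$$
Letting $m\to\infty$ proves (4), which contradicts Lemma 3. This proves Theorem 1. $\blacksquare$

## 5. Green kernels

The proof used only the properties in Lemma 2. It therefore also gives [HLZ, Theorem 1.2] without the Dini hypothesis. The linear estimates below follow [HLZ, §10], and we include their proofs.

Let $n\ge3$ and $\lambda=n-2$. For $0\le V\in C^1(\mathbb R^n)$, let $K_V$ be the minimal positive Green kernel of $-\Delta+V$. Thus $K_0$ is the Newton kernel. Write $(K\psi K')(x,y)=\int K(x,z)\psi(z)K'(z,y)\,dz$.

**Theorem 6.** *Let $Q=2V+x\cdot\nabla V$. Suppose that $|x|^2V$ and the Newton potentials of $V$ and $|Q|$ are bounded. Put $\mathcal N_V=\sup_{x\ne y}(K_VQ_+K_V)/K_V$. Then Theorem 1 holds with (H1) replaced by $K=K_V$ and $\Lambda=n-2+\mathcal N_V$.*

*Proof.* We use three known linear facts.

- The kernel $K_V$ is symmetric and $C^1$ off the diagonal, and $K_V\le K_0$.
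- The resolvent identity $K_V-K_W=K_V(W-V)K_W$ holds when $V,W\ge0$ have bounded Newton potentials.
- $K_V\ge K_0\exp\big(-(K_0VK_0)/K_0\big)$; see [GH]. This is Jensen's inequality in the Feynman–Kac formula.

The triangle inequality gives $K_0(x,z)K_0(z,y)\le CK_0(x,y)\big(K_0(x,z)+K_0(z,y)\big)$. Hence
$$K_0\psi K_0\le C\,\sup(K_0*\psi)\,K_0\qquad(\psi\ge0). \tag{17}$$
With the third fact, this proves (K1).

Let $H=K_0-K_V=K_0VK_V$. Then $|\partial_sH|\le C\,K_0\psi_xK_0$, where
$$\psi_x(z)=\frac{|x|\,V(z)}{|x-z|}\le2V(z)+\frac{C\,\mathbf 1_{\{|x-z|<|x|/2\}}}{|x|\,|x-z|}.$$
By scaling, the Newton potential of the last term is bounded independently of $x$. So (17) and symmetry give $|\partial_sH|+|\partial_tH|\le CK_0$. The kernel $K_0$ satisfies (K3) and (K4) by Lemma 2, and $H$ changes $[U_I]_J$ by at most $\iint_{I\times J}|\partial_tH|$. Hence $K_V$ satisfies (K3) and (K4).

Finally, $r^\lambda K_V(rx,ry)=K_{V_r}(x,y)$, where $V_r=r^2V(r\,\cdot)$. Divide the resolvent identity for $V$ and $V_r$ by $\log r$ and let $r\to1$. This gives
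$$(\lambda+\partial_s+\partial_t)K_V=-K_VQK_V. \tag{18}$$
To justify the limit, note that $(V_r-V)/\log r$ is an average of the functions $\varrho^2Q(\varrho\,\cdot)$ with $\varrho$ between $1$ and $r$. It therefore tends to $Q$ locally uniformly, and its modulus has a uniformly bounded Newton potential. So for fixed $x\ne y$, the region $|z|>L$ contributes $O(L^{-\lambda})$ uniformly in $r$. Dominated convergence applies on $|z|\le L$.

The right side of (18) is at least $-\mathcal N_VK_V$ by definition. It is at most $CK_V$ by (17) and (K1). This is (K2) with $\Lambda=\lambda+\mathcal N_V$. $\square$
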